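\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\myIm}{\operatorname{Im}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Inverse scattering for energy-dependent equations]{A short proof of the inverse scattering theorem\\ for energy-dependent Schr\"odinger equations\\ on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hryniv and Manko that describes the scattering functions of energy-dependent Schr\"odinger equations on the half-line with Miura potentials and shows that they determine the equation and the boundary condition. A linear equation replaces the nonlinear equation for the phase, and a direct computation with Hankel operators of norm less than one replaces the appeal to inverse scattering theory for ZS-AKNS systems. Apart from textbook facts, we quote only the Wiener--L\'evy theorem.
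\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the inverse scattering theorem of Hryniv and Manko~\cite{HM20} for the equation
\begin{equation}\label{eq:main}
    -y''+qy+2kpy=k^2y,\qquad x>0,
\end{equation}
which includes the massless Klein--Gordon equation as the case $q=-p^2$.

Let $X:=L^1(\bR_+)\cap L^2(\bR_+)$, and let $X_\bR$ consist of the real-valued functions in~$X$. We assume that $p\in X_\bR$ and that $q=u'+u^2$ with $u\in X_\bR$. Thus $q$ is in general a distribution, and $-y''+qy$ stands for $-(y^{[1]})'-uy^{[1]}$, where $y^{[1]}:=y'-uy$. At the origin we impose the condition
\begin{equation}\label{eq:bc}
    \sin\alpha\,y^{[1]}(0)+k\cos\alpha\,y(0)=0,\qquad \alpha\in[0,\pi).
\end{equation}
For real $k\ne0$, the \emph{Jost solution} $f(\cdot,k)$ is the solution of~\eqref{eq:main} that behaves as $e^{ikx}(1+o(1))$ at infinity. The \emph{Jost function} and the \emph{scattering function} are\footnote{In~\cite{HM20}, $S$ is also described as the coefficient for which $f+S\overline f$ satisfies~\eqref{eq:bc}. That coefficient is $-s/\overline s$. The choice of sign does not affect the class $\cS$ of Definition~\ref{def:S} and only shifts the number $\gamma$ there by $\pi/2$. The formula for $\gamma$ in the main theorem of~\cite{HM20} corresponds to $s/\overline s$.}
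\[
    s(k):=\sin\alpha\,f^{[1]}(0,k)+k\cos\alpha\,f(0,k),\qquad S(k):=s(k)/\overline{s(k)}.
\]

The main result of~\cite{HM20}, restated as Theorem~\ref{thm:main} below, says that the map $(u,p,\alpha)\mapsto S$ is a bijection onto an explicit class of unimodular functions. The proof given there reduces~\eqref{eq:main} to a ZS-AKNS system and then has two parts. The first is the solution of the inverse problem for that system, which is quoted from the separate paper~\cite{HM16}. The second is the study of a nonlinear differential equation for the phase $\int_x^\infty p$, with one argument for uniqueness and a fixed point argument for existence.

We keep the reduction and replace both parts. The phase equation becomes the linear equation $h'=v\overline h$ once the phase is combined with the amplitude $\exp\int_x^\infty u$. This is Lemma~\ref{lem:gauge}, and it is all that a reader willing to quote~\cite{HM16} needs. We do not quote~\cite{HM16}, however, because its inverse scattering theorem can also be proved briefly. The Marchenko operator $\Gamma_x$ has norm less than one in $L^2(\bR_+)$, so the Marchenko equation is solved by a geometric series. Moreover, although the kernel of $\Gamma_x$ has no smoothness, $\Gamma_x^2$ is continuously differentiable in~$x$, with a derivative of rank one. The differential equations therefore follow by the product rule. No compactness argument, approximation by smooth data, or continuity of the scattering map is needed.

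The inverse problem for~\eqref{eq:main} was studied systematically by Jaulent and Jean~\cite{JJ72}, whose method couples the Marchenko equation with a nonlinear equation for the phase. For potentials more regular than ours, Kamimura~\cite{Kam07,Kam08} found explicit inversion formulas, and our formula~\eqref{eq:inverse} is of the same kind. Scattering for Miura potentials with $p=0$ was treated on the line by Frayer, Hryniv, Mykytyuk, and Perry~\cite{FHMP09}. Korotyaev, Mantile, and Mokeev~\cite{KMM23} applied the reduction and the nonlinear phase equation of~\cite{HM20} to resonances of compactly supported potentials.

The individual tools used here are known. Passing between an equation for an angle and a linear system is the Pr\"ufer transformation. The integral representation of the Jost solutions, the Marchenko equation, and the estimation of its iterates in $L^1$ are standard; see~\cite{FT87,FHMP09,HM16}. The bound on $\|\Gamma_x\|$ uses a device that goes back to Helson and Szeg\H{o}~\cite{HS60} and Devinatz~\cite{Dev64}. The rank-one derivative of a product of Hankel operators is P\"oppe's product rule~\cite{Pop83}, which has been applied to Zakharov--Shabat systems and the associated flows in~\cite{Blo09,BM23}. Our contribution is to combine these tools into a complete proof that works directly for potentials in~$X$.

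Section~\ref{sec:prelim} contains the reduction and the construction of the Jost solutions. In Section~\ref{sec:direct} we compute the scattering function and set up the Marchenko system. Section~\ref{sec:inverse} contains the theorem, its proof, and the reconstruction algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Wiener algebra and Hardy spaces}

Functions on $\bR_+$ are extended by zero to $\bR$. We write
\[
    \widehat g(k):=\int_\bR g(t)e^{2ikt}\,dt,\qquad
    \langle g_1,g_2\rangle:=\int_0^\infty g_1\overline{g_2}\,dt,
\]
and for $x\ge0$ we denote by $g_x$ the function $t\mapsto g(x+t)$ on $\bR_+$.

The Wiener algebra $\cW$ consists of the functions $c+\widehat g$ with $c\in\bC$ and $g\in L^1(\bR)$; they are continuous on the circle $\bR\cup\{\infty\}$. We use the \emph{Wiener--L\'evy theorem} in the following form~\cite{Kre58}: if $w\in\cW$ has no zeros on $\bR\cup\{\infty\}$, then $1/w\in\cW$; if in addition the winding number of $w$ is zero, then $w=e^{i\theta}$ for some $\theta\in\cW$.

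Let $H^2_\pm$ be the image of $L^2(\bR_\pm)$ under the Fourier transform, and let $P$ be the projection onto the first summand in $L^2(\bR)=H^2_+\oplus H^2_-$. Let $H^\infty_\pm$ be the space of boundary values of bounded analytic functions in the half-plane $\bC_\pm$. Complex conjugation interchanges the spaces labelled $+$ and $-$, and~\cite[Ch.~II]{Gar81}
\[
    H^\infty_-\cdot H^2_-\subset H^2_-,\qquad H^\infty_-\cap L^2(\bR)\subset H^2_-.
\]

\subsection{Reduction to a ZS-AKNS system}

As in~\cite{HM20}, put
\begin{equation}\label{eq:v}
    \varphi(x):=\int_x^\infty p(t)\,dt,\qquad p_0:=\varphi(0),\qquad v:=(-u+ip)e^{-2i\varphi},
\end{equation}
and consider the ZS-AKNS system, written as
\begin{equation}\label{eq:ZS}
    a'=-vb,\qquad b'=-2ikb-\overline v a.
\end{equation}
If $(a,b)$ solves~\eqref{eq:ZS}, then $\xi:=e^{i(kx+\varphi)}a$ and $\eta:=e^{i(kx-\varphi)}b$ satisfy
\[
    \xi'=i(k-p)\xi+(u-ip)\eta,\qquad \eta'=-i(k-p)\eta+(u+ip)\xi.
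\]
Adding and subtracting these equations, we see that $y:=\xi+\eta$ solves~\eqref{eq:main} and that $y^{[1]}=ik(\xi-\eta)$.

\begin{lemma}\label{lem:gauge}
The map $(u,p)\mapsto v$ is a bijection of $X_\bR\times X_\bR$ onto $X$. Its inverse is given by $-u+ip=h'/h$, where $h$ is the unique solution of
\begin{equation}\label{eq:h}
    h'=v\overline h,\qquad h(+\infty)=1.
\end{equation}
\end{lemma}

\begin{proof}
For $u,p\in X_\bR$, the function $h(x):=\exp\int_x^\infty(u-ip)\,dt$ satisfies $h'/h=-u+ip$ and $h/\overline h=e^{-2i\varphi}$. Hence the formula for $v$ in~\eqref{eq:v} is equivalent to~\eqref{eq:h}.

For a given $v\in X$, the equation in~\eqref{eq:h} is linear over $\bR$ with an integrable coefficient. It therefore has exactly one solution tending to~$1$, which proves injectivity. This solution is nontrivial and so never vanishes. Since $|h'/h|=|v|$, the relation $-u+ip=h'/h$ defines $u,p\in X_\bR$ with $h=\exp\int_x^\infty(u-ip)\,dt$, which proves surjectivity.
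\end{proof}

\subsection{Jost solutions}

\begin{lemma}\label{lem:Jost}
Let $v\in X$. For $\myIm k\ge0$, system~\eqref{eq:ZS} has exactly one solution tending to $(1,0)$ as $x\to\infty$. It has the form
\begin{equation}\label{eq:ab}
    a(x,k)=1+\widehat{A(x)}(k),\qquad b(x,k)=\widehat{B(x)}(k),
\end{equation}
where $A(x)=A(x,\cdot)$ and $B(x)=B(x,\cdot)$ belong to $X$. Moreover, $|a|^2-|b|^2\ge1$, with equality for real~$k$.
\end{lemma}

\begin{proof}
The solutions in question are the bounded solutions of the Volterra system
\begin{equation}\label{eq:Volterra}
    a(x)=1+\int_x^\infty v(y)b(y)\,dy,\qquad
    b(x)=\int_x^\infty e^{2ik(y-x)}\overline{v(y)}a(y)\,dy,
\end{equation}
so there is at most one. Now~\eqref{eq:Volterra} is the Fourier transform of the system
\[
    A(x)=\int_x^\infty v(y)B(y)\,dy,\qquad
    B(x)=\overline{v_x}+\int_x^\infty\overline{v(y)}A(y,\cdot+x-y)\,dy
\]
for continuous $X$-valued functions. Right shifts are isometric and strongly continuous in $X$. Hence the $n$th term in the series of successive approximations has norm at most $\|v_x\|_X\|v\|_1^n/n!$, and the series converges to a solution that tends to zero in $X$. The last claim follows from $(|a|^2-|b|^2)'=-4\myIm k\,|b|^2$.
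\end{proof}

For real $k\ne0$, the reduction above turns~\eqref{eq:ab} into the Jost solution of~\eqref{eq:main}:
\begin{equation}\label{eq:f}
    f=e^{ikx}\bigl(e^{i\varphi}a+e^{-i\varphi}b\bigr),\qquad
    f^{[1]}=ike^{ikx}\bigl(e^{i\varphi}a-e^{-i\varphi}b\bigr).
\end{equation}
No other solution has the same asymptotics, because $f$ and $\overline f$ form a basis of solutions.

\section{Direct scattering problem}\label{sec:direct}

\subsection{The scattering function}

Put $\beta:=\alpha+p_0$. By~\eqref{eq:f} we have $s(k)=k\,m(k)$, and so
\begin{equation}\label{eq:m}
    S=m/\overline m,\qquad\text{where}\quad m(k):=e^{i\beta}a(0,k)+e^{-i\beta}b(0,k).
\end{equation}
For $\myIm k\ge0$, Lemma~\ref{lem:Jost} gives $|m|\ge|a|-|b|\ge(|a|+|b|)^{-1}$. Thus $m$ is bounded away from zero in the closed upper half-plane, and $m^{\pm1}\in H^\infty_+$. In particular, \eqref{eq:m} extends $S$ continuously to $k=0$.

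\begin{definition}[\cite{HM16,HM20}]\label{def:S}
The class $\cS$ consists of the unimodular functions on $\bR$ that have winding number zero and are of the form
\begin{equation}\label{eq:S}
    S=e^{2i\gamma}+\widehat F,\qquad \gamma\in[0,\pi),\quad F\in L^1(\bR)\cap L^2(\bR).
\end{equation}
\end{definition}

\subsection{The Marchenko system}

Given $S\in\cS$ and $x\ge0$, define an antilinear operator in $L^2(\bR_+)$ by
\[
    (\Gamma_xg)(t):=\int_0^\infty F(x+t+\tau)\overline{g(\tau)}\,d\tau .
\]
Its kernel is symmetric, so
\begin{equation}\label{eq:sym}
    \langle\Gamma_xg_1,g_2\rangle=\langle\Gamma_xg_2,g_1\rangle.
\end{equation}
The \emph{Marchenko system} for $A,B\in L^2(\bR_+)$ is
\begin{equation}\label{eq:M}
    A=\Gamma_xB,\qquad B=F_x+\Gamma_xA.
\end{equation}

\begin{lemma}\label{lem:M}
Let $S\in\cS$.
\begin{itemize}
\item[(i)] There is a function $\sigma$ with $\sigma^{\pm1}\in H^\infty_+$ and $S=\sigma/\overline\sigma$.
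\item[(ii)] We have $\sup_{x\ge0}\|\Gamma_x\|<1$. Hence~\eqref{eq:M} has the unique solution
\begin{equation}\label{eq:sol}
    A(x)=(I-\Gamma_x^2)^{-1}\Gamma_xF_x,\qquad B(x)=(I-\Gamma_x^2)^{-1}F_x.
\end{equation}
\item[(iii)] In terms of $a=1+\widehat A$ and $b=\widehat B$, system~\eqref{eq:M} is equivalent to
\begin{equation}\label{eq:RH}
    a-1-e^{-2ikx}S\overline b\in H^2_-,\qquad
    b-e^{-2ikx}\bigl(S\overline a-e^{2i\gamma}\bigr)\in H^2_-.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By the Wiener--L\'evy theorem, $S=e^{i\theta}$ with a real-valued $\theta\in\cW$. Splitting the Fourier integral for $\theta$ at the origin gives $\theta=\theta_++\overline{\theta_+}$ with $\theta_+\in H^\infty_+$, and $\sigma:=e^{i\theta_+}$ satisfies~(i).

By the convolution theorem, $\widehat{\Gamma_xg}=P\bigl(e^{-2ikx}\widehat F\,\overline{\widehat g}\bigr)$. Since $e^{-2ikx}\overline{\widehat g}\in H^2_-$, we may add any element of $H^\infty_-$ to $\widehat F$ here. Thus
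\begin{equation}\label{eq:symbol}
    \widehat{\Gamma_xg}=P\bigl(e^{-2ikx}(S-w)\overline{\widehat g}\bigr)
    \qquad\text{for every }w\in H^\infty_-.
\end{equation}
Take $w=\varepsilon\,\overline\sigma^{\,-2}$ with $\varepsilon:=\inf_\bR|\sigma|^2>0$. Then $|S-w|=1-\varepsilon|\sigma|^{-2}$, so that $\|\Gamma_x\|\le1-\varepsilon\|\sigma\|_\infty^{-2}$. This proves~(ii).

Finally, $S\overline a-e^{2i\gamma}=\widehat F+S\overline{\widehat A}$ and $P(e^{-2ikx}\widehat F)=\widehat{F_x}$. By~\eqref{eq:symbol} with $w=0$, the projection $P$ takes the two functions in~\eqref{eq:RH} to the Fourier transforms of $A-\Gamma_xB$ and $B-F_x-\Gamma_xA$. This proves~(iii).
\end{proof}

\section{Inverse scattering problem}\label{sec:inverse}

\begin{theorem}\label{thm:main}
The map that sends $(u,p,\alpha)$ to the scattering function $S$ of the problem~\eqref{eq:main}, \eqref{eq:bc} is a bijection of $X_\bR\times X_\bR\times[0,\pi)$ onto $\cS$, and the number $\gamma$ in~\eqref{eq:S} equals $\alpha+p_0$ modulo~$\pi$. The functions~\eqref{eq:sol} belong to $X$, and the inverse map is given by
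\begin{equation}\label{eq:inverse}
\begin{gathered}
    h(x)=1+\int_0^\infty\bigl(A(x,t)-\overline{B(x,t)}\bigr)\,dt,\\
    -u+ip=h'/h,\qquad \alpha\equiv\gamma+\arg h(0)\pmod\pi.
\end{gathered}
\end{equation}
\end{theorem}

We show in turn that scattering functions lie in $\cS$, that they determine the problem through~\eqref{eq:inverse}, and that every element of $\cS$ occurs.

\begin{proof}[Proof of necessity]
By Lemma~\ref{lem:Jost}, $m=e^{i\beta}+\widehat G$ with $G\in X$. As $m$ has no zeros in $\overline{\bC_+}\cup\{\infty\}$, the argument principle shows that $m$, and hence the unimodular function $S=m/\overline m$, has winding number zero. By the Wiener--L\'evy theorem, $S=e^{2i\beta}+\widehat F$ with $F\in L^1(\bR)$. Since $|\widehat F|\le2|\widehat G|/|m|$, we also have $F\in L^2(\bR)$. Thus $S\in\cS$ and $\gamma\equiv\beta\pmod\pi$.
\end{proof}

\begin{proof}[Proof of uniqueness]
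Let $S$ be the scattering function of $(u,p,\alpha)$, and let $a,b,A,B$ be as in Lemma~\ref{lem:Jost}. For real $k$, the pair $e^{-2ikx}(\overline b,\overline a)$ also solves~\eqref{eq:ZS}, and therefore so does
\[
    (\mu,\nu):=(a,b)-e^{-2ikx}S\,(\overline b,\overline a).
\]
From~\eqref{eq:m} and $|a|^2-|b|^2=1$ we find that $\overline m\,(\mu,\nu)=(e^{-i\beta},-e^{i\beta})$ at $x=0$. The solution of~\eqref{eq:ZS} with this initial value is entire in $k$. It is bounded for $\myIm k\le0$, because there its squared length $N$ satisfies $N'\le2|v|N$. Since $1/\overline m\in H^\infty_-$, it follows that $\mu,\nu\in H^\infty_-$ for every $x\ge0$.

The functions in~\eqref{eq:RH} are $\mu-1$ and $\nu+e^{2i\gamma}e^{-2ikx}$. They lie in $H^\infty_-\cap L^2(\bR)$ and hence in $H^2_-$. By Lemma~\ref{lem:M}, the kernels $A(x),B(x)\in X$ are given by~\eqref{eq:sol}, so they depend only on~$S$.

The function $h$ in~\eqref{eq:inverse} equals $a(x,0)-\overline{b(x,0)}$, which solves~\eqref{eq:h} by~\eqref{eq:ZS} with $k=0$. Lemma~\ref{lem:gauge} now gives $-u+ip=h'/h$ and $\arg h(0)\equiv-p_0\pmod{2\pi}$. Together with $\gamma\equiv\alpha+p_0\pmod\pi$, this proves~\eqref{eq:inverse}. In particular, $S$ determines $(u,p,\alpha)$.
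\end{proof}

\begin{proof}[Proof of existence]
Given $S\in\cS$, define $A(x),B(x)\in L^2(\bR_+)$ by~\eqref{eq:sol}, define $a,b$ by~\eqref{eq:ab}, and put
\[
    v(x):=\overline{F(x)}+\langle A(x),F_x\rangle.
\]
By Lemma~\ref{lem:M}(ii), with $C$ independent of $x$,
\begin{equation}\label{eq:bound}
    \|A(x)\|_2+\|B(x)\|_2\le C\|F_x\|_2.
\end{equation}

\emph{Step 1: $(a,b)$ solves~\eqref{eq:ZS} for $\myIm k>0$.}
For $g\in L^2(\bR_+)$, the substitution $y=x+\tau$ gives $(\Gamma_xg_x)(t)=\int_x^\infty\overline{g(y)}F_y(t)\,dy$. Since $y\mapsto F_y$ is continuous in $L^2(\bR_+)$, the $L^2$-valued function $x\mapsto\Gamma_xg_x$ is locally absolutely continuous, and almost everywhere
\begin{equation}\label{eq:der}
    (\Gamma_xg_x)'=-\overline{g(x)}\,F_x.
\end{equation}
We apply this to three functions $g$.

First let $g=\Gamma_0\psi$ with $\psi\in L^2(\bR_+)$, so that $g_x=\Gamma_x\psi$ and $g(x)=\langle F_x,\psi\rangle$. Then~\eqref{eq:der} says that $\Gamma_x^2$ is a primitive of the norm-continuous family of operators $-\langle\,\cdot\,,F_x\rangle F_x$. Next let $g=F$. We conclude from~\eqref{eq:sol} that $A$ is locally absolutely continuous, and differentiating $(I-\Gamma_x^2)A=\Gamma_xF_x$ gives
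\[
    (I-\Gamma_x^2)A'=-\langle A,F_x\rangle F_x-\overline{F(x)}F_x=-vF_x.
\]
Hence $A'=-vB$, and so $a'=-vb$.

Finally let $g(y)=\overline{e^{2iky}}$, so that $\langle\psi,g_x\rangle=e^{2ikx}\widehat\psi(k)$. By~\eqref{eq:M} and~\eqref{eq:sym},
\[
    e^{2ikx}b=\langle F_x+\Gamma_xA,g_x\rangle
    =\int_x^\infty F(y)e^{2iky}\,dy+\langle\Gamma_xg_x,A\rangle.
\]
Differentiating and using~\eqref{eq:sym} and~\eqref{eq:M} once more, we obtain
\begin{align*}
    (e^{2ikx}b)'
    &=-e^{2ikx}\bigl(F(x)+\langle F_x,A\rangle\bigr)-\overline v\,\langle\Gamma_xg_x,B\rangle\\
    &=-\overline v\,\bigl(e^{2ikx}+\langle A,g_x\rangle\bigr)=-e^{2ikx}\,\overline v a,
\end{align*}
which is the second equation in~\eqref{eq:ZS}.

\emph{Step 2: $v\in X$.}
The function $v-\overline F=\langle A(x),F_x\rangle$ is continuous, and it is bounded by~\eqref{eq:bound}. It therefore suffices to show that it is integrable near infinity. By~\eqref{eq:sol}, it is the sum of $\langle\Gamma_x^nF_x,F_x\rangle$ over odd $n\ge1$, and
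\[
    |\langle\Gamma_x^nF_x,F_x\rangle|\le\int_{\bR_+^{n+1}}|F(y_0)F(y_1)\cdots F(y_{n+1})|\,dt_0\cdots dt_n,
\]
where $y_0=x+t_0$, $y_j=x+t_{j-1}+t_j$ for $1\le j\le n$, and $y_{n+1}=x+t_n$. As $n$ is odd, $x=y_0-y_1+\dots+y_{n+1}$. Thus the integer linear map $(x,t_0,\dots,t_n)\mapsto(y_0,\dots,y_{n+1})$ has an integer inverse, and its determinant is $\pm1$. Since all $y_j\ge x$, we get
\[
    \int_{x_0}^\infty|\langle\Gamma_x^nF_x,F_x\rangle|\,dx\le\Bigl(\int_{x_0}^\infty|F(y)|\,dy\Bigr)^{n+2}.
\]
These bounds are summable in $n$ once $x_0$ is large.

\emph{Step 3: the scattering function is $S$.}
Let $(u,p)$ correspond to $v$ by Lemma~\ref{lem:gauge}, and choose $\alpha\in[0,\pi)$ so that $\beta=\alpha+p_0\equiv\gamma\pmod\pi$. For $\myIm k>0$, the solution $(a,b)$ of Step~1 tends to $(1,0)$ by~\eqref{eq:bound}, so it is the solution of Lemma~\ref{lem:Jost}. Hence $A$ and $B$ are the kernels of that lemma, and the scattering function of $(u,p,\alpha)$ is $m/\overline m$ with $m$ as in~\eqref{eq:m}.

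Take $x=0$ in~\eqref{eq:RH}, multiply the two functions by $e^{i\beta}$ and $e^{-i\beta}$ respectively, and add. This gives $m-S\overline m\in H^2_-$. Multiplying by the function $\overline\sigma\in H^\infty_-$ of Lemma~\ref{lem:M}(i), we find that
\[
    m\overline\sigma-\overline m\sigma\in H^2_-.
\]
This function is purely imaginary, so it also lies in $H^2_+$ and must vanish. Therefore $m/\overline m=\sigma/\overline\sigma=S$.
\end{proof}

The reconstruction of the problem from $S\in\cS$ thus requires only one linear system to be solved:
\begin{itemize}
\item[(1)] read off $\gamma$ and $F$ from~\eqref{eq:S};
\item[(2)] solve the Marchenko system~\eqref{eq:M} by iteration, which converges geometrically in $L^2(\bR_+)$, uniformly in $x\ge0$;
\item[(3)] compute $h$, and then $u$, $p$, and $\alpha$, from~\eqref{eq:inverse}.
\end{itemize}

\end{document}
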